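\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setlist[enumerate]{nosep,label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\alg}{\textnormal{\textsc{Alg}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Information Design for Throughput and Makespan\\
of Queuing Systems: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider public signaling on parallel fluid queues whose travel times depend
on one of a constant number of scenarios. For this model, Griesbach, Klimm,
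Warode, and Ziemke gave an additive approximation scheme for the value of the
optimal throughput and a multiplicative FPTAS that also returns signals. They
further showed that full information revelation minimizes the makespan. We give
short, self-contained proofs of all three theorems.

Both throughput theorems follow from one explicit linear program, and both
become stronger: the additive scheme returns the signals, and the running time
of either scheme is polynomial in $\log(1/\eps)$. The makespan theorem follows
by comparing the integrals of two step functions.
\end{abstract}

\section{Introduction}

A dispatcher at a border crossing knows which of the roads behind the
checkpoints are slow today. The approaching drivers do not. What should be
posted on the sign that all of them pass? An accurate report keeps drivers off
the slow roads, but it may also crowd them into one line while the other
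checkpoints stand idle.

\citet{GKWZ} formalized questions of this kind by combining Bayesian persuasion
\citep{KG11} with the queuing model of \citet{Vickrey69}. Flow arrives at a
constant rate at $m$ parallel links of limited capacity. The travel times depend
on a scenario $s\in\{1,\dots,d\}$ drawn from a known prior $\vec\lambda^*$. An
operator observes the scenario and sends a public signal according to a rule
announced in advance. Signal $\xi$ occurs with some probability $\alpha_\xi$ and
leads to a posterior belief $\vec\mu^\xi$, under which every flow particle picks
a link of least expected delay. Let $F(\vec\mu)$ be the expected
\emph{throughput} under belief $\vec\mu$, that is, the expected volume that has
left the links by a deadline $T$. The operator wants to attain
\begin{equation}\label{eq:opt}
\opt\coloneqq\sup\Bigl\{\sum\nolimits_\xi\alpha_\xi F(\vec\mu^\xi)\;\Big|\;
\sum\nolimits_\xi\alpha_\xi\vec\mu^\xi=\vec\lambda^*\Bigr\},
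\end{equation}
where the supremum ranges over all finite convex combinations of beliefs. A
second objective is to minimize the expected \emph{makespan}, the time by which
all flow that arrived in $[0,T]$ has left.

\paragraph{Our Results and Techniques}

\citeauthor{GKWZ} prove three main theorems by three separate methods. First,
for constant $d$, they approximate the number $\opt$ within an additive error
$\eps$. This proof establishes strong Lagrangian duality, constructs a
separation oracle for a dual with infinitely many constraints, bounds the dual
solutions, and runs the Ellipsoid method. It does not produce signals. Second,
they compute signals with throughput at least $(1-\eps)\opt$ in time polynomial
in the input size and $1/\eps$. This proof uses a non-uniform net of beliefs and
an under-estimator whose piecewise convexity rests on a long case analysis.
Third, they show that full revelation minimizes the makespan, by a
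semicontinuity argument followed by a perturbation of a minimizer.

We replace the first two proofs by a single one. The function $F$ is piecewise
quadratic. Where a quadratic is convex along some line, splitting a belief along
that line loses nothing. Where it is concave, merging beliefs loses nothing. So
it suffices to have one signal for each face on which one of the quadratics is
concave. A concave quadratic is a sum of parabolas and an affine function, and a
parabola is described within error $4^{-K}$ by $O(K)$ linear inequalities. This
turns \eqref{eq:opt} into an explicit linear program. It yields signals with
throughput at least $\opt-\eps$ in time polynomial in the input size and
$\log(1/\eps)$ (Theorem~\ref{thm:additive}). The multiplicative guarantee then
follows by rescaling $\eps$ (Theorem~\ref{thm:multiplicative}).

For the makespan, we write the time at which the equilibrium delay reaches a
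given level as the integral of a step function. A pointwise comparison of the
integrands for the true and the perceived travel times shows that wrong beliefs
never help (Theorem~\ref{thm:makespan}).

We use no lemma of \citet{GKWZ}. The outside tools are polynomial-time linear
programming and Gaussian elimination \citep{Schrijver86}, and the classical
bound on the number of cells of a hyperplane arrangement.

\paragraph{Related Work}

The closest work is that of \citet{GKWZ}; our comparisons refer to its arXiv
version, and we know of no other approach to its theorems. Besides the model, we
take three ideas from it: the explicit equilibrium, whose recursion for entry
times appears in integral form in \eqref{eq:level}; the use of hyperplane
arrangements to make $F$ piecewise quadratic; and the reduction of the makespan
theorem to a comparison of true and perceived travel times. Arrangements were
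used for persuasion with few states by \citet{Xu20}. For general classes of
utility functions and a constant number of states, \citet{BTZ21} give additive
schemes whose running time is polynomial in $1/\eps$.

The ingredients of our linear program come from global optimization. Discarding
points that can be split along a line is a standard step in computing envelopes
\citep{TS02}. \citet{SD20} use a recursion over faces to show that the convex
hull of a quadratic constraint over a polytope is second-order cone
representable, and Lemma~\ref{lem:relax} is an argument of the same type. Using
one conic variable per polytope goes back to \citet{Balas98}. The approximation
of a parabola in Lemma~\ref{lem:tent} is due to \citet{Yarotsky17} and was
brought into quadratic optimization by \citet{BHH22}. Polyhedral approximations
of logarithmic size were obtained earlier by \citet{BN01}. Our contribution to
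the throughput problem is to combine these tools. For exact envelopes of
piecewise quadratic functions of two variables, see \citet{KL26}.

Dynamic equilibria in general networks, including their uniqueness properties,
are studied by \citet{KS11}, \citet{CCL15}, and \citet{OSV21}. On parallel links
we obtain uniqueness of the queues from the usual energy estimate for monotone
evolution equations \citep{Brezis73}. Lemma~\ref{lem:compare} is related to the
absence of Braess's paradox on parallel links \citep{MLS10}.

\section{Preliminaries}

We write $[n]\coloneqq\{1,\dots,n\}$ and $[x]^+\coloneqq\max\{x,0\}$. The norm
$\norm{\cdot}$ is the $\ell_1$-norm, so $\norm{\vec y}=\vec 1^\top\vec y$ for
$\vec y\ge\vec 0$. All input numbers are rational and encoded in binary. All
statements about running time assume that $d$ is constant.

\paragraph{Dynamic Equilibria}
Link $i\in[m]$ has capacity $\nu_i>0$, and flow arrives at rate $u>0$. A
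\emph{flow} $\vec f$ consists of measurable inflow rates
$f_i\colon\R_{\ge0}\to\R_{\ge0}$ that sum to $u$ almost everywhere. It
determines \emph{queue lengths} $z_i\ge0$, the unique locally absolutely
continuous functions with $z_i(0)=0$ and, almost everywhere,
\begin{equation}\label{eq:queue}
z_i'=f_i-r_i,\qquad\text{where}\quad
r_i\coloneqq\begin{cases}\nu_i&\text{if }z_i>0,\\
\min\{f_i,\nu_i\}&\text{if }z_i=0.\end{cases}
\end{equation}
We call $r_i$ the \emph{release rate}. Given travel times $\vec c\in\R^m$, the
\emph{delay} of link $i$ at time $\theta$ is
$D_i(\theta)\coloneqq c_i+z_i(\theta)/\nu_i$. The flow is an \emph{equilibrium
for $\vec c$} if, at almost every time, only links of minimum delay have
positive inflow.

\paragraph{Stochastic Travel Times}
In scenario $s\in[d]$, link $i$ has travel time $\tau_{i,s}\ge0$. The set of
\emph{beliefs} is
$\Delta\coloneqq\{\vec\mu\in\R^d_{\ge0}\mid\norm{\vec\mu}=1\}$, and we write
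$\mu(S)\coloneqq\sum_{s\in S}\mu_s$. Particles with belief $\vec\mu$ play an
equilibrium for the expected travel times $c_i=\sum_s\mu_s\tau_{i,s}$. In
scenario $s$, flow released by queue $i$ at time $\theta$ leaves the system at
time $\theta+\tau_{i,s}$. The \emph{expected throughput} for the deadline $T>0$
is therefore
\begin{equation}\label{eq:throughput}
\int_0^T\sum_{i\in[m]}r_i(\theta)\,p_i(\theta)\,\mathrm d\theta,
\qquad\text{where}\quad
p_i(\theta)\coloneqq\mu\bigl(\{s\mid\theta+\tau_{i,s}\le T\}\bigr).
\end{equation}
If the true travel times are $\vec\tau\in\R^m$, the \emph{makespan} of $\vec f$
is
\[
M_{\vec\tau}(\vec f)\coloneqq\esssup_{\theta\in[0,T]}\;
\max_{i\colon f_i(\theta)>0}\bigl(\theta+\tau_i+z_i(\theta)/\nu_i\bigr).
\]
We take the essential supremum because equilibria are unconstrained on null
sets.

\paragraph{Information Design}
Deleting scenarios of probability zero, we assume that all entries of the prior
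$\vec\lambda^*\in\Delta$ are positive. A \emph{signaling scheme} is a finite
family of vectors $\vec\varphi^\xi\in\R^d_{\ge0}$ with sum $\vec\lambda^*$,
where $\varphi^\xi_s$ is the joint probability of scenario $s$ and signal $\xi$.
Zero vectors are ignored. Signal $\xi$ has probability
$\alpha_\xi=\norm{\vec\varphi^\xi}$ and induces the belief
$\vec\mu^\xi=\vec\varphi^\xi/\alpha_\xi$. \emph{Full information revelation} is
the scheme $(\lambda^*_s\vec e_s)_{s\in[d]}$, where $\vec e_s$ is the $s$-th
unit vector.

The definition of $F$ needs one clarification. \citeauthor{GKWZ} treat the
expected throughput as independent of the equilibrium, but this can fail when
expected travel times tie (Appendix~\ref{app:example}). We therefore prove the
throughput theorems for each of three conventions: $F(\vec\mu)$ is the value of
\eqref{eq:throughput} in the \emph{best} equilibrium, in the \emph{worst}
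equilibrium, or in the \emph{priority} equilibrium defined at the end of
Section~\ref{sec:deterministic}. The last one is the flow constructed by
\citeauthor{GKWZ}, with ties broken by index. Wherever the throughput is unique,
the three conventions agree.

\section{Structure of Equilibria for Deterministic Travel Times}
\label{sec:deterministic}

In this section, we describe all equilibria for given travel times $\vec c$. Let
$h(v)\coloneqq v/(u-v)$ for $0\le v<u$ and $h(v)\coloneqq\infty$ for $v\ge u$.
This function is non-decreasing. Define
\begin{equation}\label{eq:level}
N(y)\coloneqq\sum_{i\colon c_i\le y}\nu_i,\qquad
\Theta(x)\coloneqq\int_{-\infty}^{x}h\bigl(N(y)\bigr)\,\mathrm dy,\qquad
L(\theta)\coloneqq\max\{x\mid\Theta(x)\le\theta\}
\end{equation}
for $x,y\in\R$ and $\theta\ge0$. We will see that $L(\theta)$ is the equilibrium
delay at time $\theta$.

Let $\bar c\coloneqq\min\{y\mid N(y)\ge u\}$ and
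$\bar\theta\coloneqq\Theta(\bar c)$, where both are $\infty$ if the total
capacity is less than $u$. The function $\Theta$ vanishes up to $\min_ic_i$.
From there to $\bar c$ it is continuous, piecewise linear, and strictly
increasing, and beyond $\bar c$ it is infinite. Hence $L$ is continuous and
non-decreasing with $L(0)=\min_ic_i$, and apart from finitely many times,
\begin{equation}\label{eq:slope}
1+L'(\theta)=\frac{u}{N(L(\theta))}>1\quad\text{for }\theta<\bar\theta,
\qquad\qquad L(\theta)=\bar c\quad\text{for }\theta>\bar\theta.
\end{equation}

\begin{lemma}\label{lem:equilibria}
Equilibria for $\vec c$ exist, and all of them have the queue lengths
$z_i=\nu_i[L-c_i]^+$. A flow is an equilibrium if and only if, for almost every
$\theta$,
\begin{enumerate}
\item $f_i(\theta)=0$ for all $i$ with $c_i>L(\theta)$;
\item if $\theta<\bar\theta$, then $f_i(\theta)=u\nu_i/N(L(\theta))$ for all $i$
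with $c_i\le L(\theta)$;
\item if $\theta>\bar\theta$, then $f_i(\theta)=\nu_i$ for $c_i<\bar c$, and
$f_i(\theta)\le\nu_i$ for $c_i=\bar c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $z_i=\nu_i[L-c_i]^+$ into \eqref{eq:queue}. Almost everywhere, the
equation becomes $f_i=\nu_i(1+L')$ where $c_i<L$, and $f_i\le\nu_i$ where
$c_i\ge L$. The delays become $\max\{c_i,L\}$ with minimum $L$, so the
equilibrium condition becomes (i). Before $\bar\theta$, equality
$c_i=L(\theta)$ occurs at only finitely many times. By \eqref{eq:slope},
conditions (i)--(iii) thus say precisely that $\vec f$ is an equilibrium with
these queues. Such a flow exists: the rates in (ii) sum to $u$, and those in
(iii) can be chosen to do so because
$\sum_{i\colon c_i<\bar c}\nu_i<u\le N(\bar c)$.

It remains to show that any two equilibria $\vec f$ and $\tilde{\vec f}$ have
the same queues. Almost everywhere,
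\[
\frac{\mathrm d}{\mathrm d\theta}\sum_i\frac{(z_i-\tilde z_i)^2}{2\nu_i}
=\sum_i(D_i-\tilde D_i)(f_i-\tilde f_i)-\sum_i(D_i-\tilde D_i)(r_i-\tilde r_i).
\]
The first sum on the right is non-positive, since
$\sum_iD_if_i=u\min_iD_i\le\sum_iD_i\tilde f_i$ and likewise with the two flows
exchanged. Each term of the second sum is non-negative, since $z_i>\tilde z_i$
implies $r_i=\nu_i\ge\tilde r_i$, and symmetrically. The sum of squares starts
at zero and never increases, so $z_i=\tilde z_i$ for all $i$.
\end{proof}

Let $\theta_i\coloneqq\Theta(c_i)\in[0,\infty]$ be the \emph{entry time} of link
$i$, and call the link \emph{marginal} if $c_i=\bar c$. We have $L<c_i$ before
$\theta_i$. If $c_i<\bar c$, we have $L>c_i$ after $\theta_i$. This gives the
release rates.

\begin{corollary}\label{cor:release}
In every equilibrium, up to null sets, $r_i=0$ before $\theta_i$, and
$r_i=\nu_i$ after $\theta_i$ unless link $i$ is marginal. After $\bar\theta$,
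the rates $r_i=f_i\in[0,\nu_i]$ of the marginal links sum to
$\rho\coloneqq u-\sum_{i\colon c_i<\bar c}\nu_i>0$, and every measurable choice
of such rates occurs in an equilibrium.
\end{corollary}

The \emph{priority equilibrium} distributes $\rho$ by filling the marginal links
to capacity one after another, in the order of their indices.

\section{Structure of the Throughput for Stochastic Travel Times}

Next, we show that $F$ is piecewise quadratic. A \emph{cell} is a non-empty set
$P\subseteq\Delta$ cut out of $\Delta$ by finitely many rational linear
equations and strict inequalities. Making the inequalities weak gives a polytope
$\overline P$. Any finite family of rational affine functions partitions
$\Delta$ into cells according to their signs.

\begin{theorem}[\citealp{Buck43}]
For constant $d$, a family of $n$ affine functions takes $O(n^{d-1})$ different
sign vectors in $\{-,0,+\}^n$ on $\Delta$.
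\end{theorem}

These cells can be listed in polynomial time. We add the functions one at a time
and test the three extensions of each current sign vector by linear programming.
The test also supplies a rational point in each cell.

\begin{lemma}\label{lem:quadratic}
Under each of the three conventions, we can compute in polynomial time a
partition of $\Delta$ into cells $P$ and symmetric rational matrices $\vec A_P$
such that $F$ agrees on $P$ with
$q_P(\vec\mu)\coloneqq\vec\mu^\top\vec A_P\vec\mu$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:release}, the only freedom is how the marginal links share
$\rho$, and this can be decided separately at each time. By
\eqref{eq:throughput}, filling them in order of decreasing $p_i(\theta)$ gives a
best equilibrium, and filling them in order of increasing $p_i(\theta)$ gives a
worst one. We break ties by index. Thus each convention is a filling order.

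First partition $\Delta$ by the signs of $c_i-c_j$ for $i,j\in[m]$ and of
$\mu(S)-\mu(S')$ for $S,S'\subseteq[d]$. On one of these cells, the distinct
values $x_1<x_2<\cdots$ among the $c_i$ are linear in $\vec\mu$, while the
numbers $N(x_k)$, the set of marginal links, and $\rho$ are constant. Since
\[
\Theta(x_l)=\sum_{k<l}h\bigl(N(x_k)\bigr)(x_{k+1}-x_k),
\]
each entry time $\theta_i$ is either linear in $\vec\mu$ or infinite throughout
the cell.

Now partition this cell by the signs of all pairwise differences of the times
$0$, $T$, $T-\tau_{i,s}$, and the finite $\theta_i$. On a resulting cell $P$,
these times cut $[0,T]$ into a fixed sequence of intervals whose lengths are
affine in $\vec\mu$. Inside each interval, every $p_i$ equals $\mu(S)$ for a
fixed set $S$. The filling order is therefore fixed as well, and every $r_i$ is
a rational constant independent of $\vec\mu\in P$. So each interval contributes
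the product of an affine and a linear function to \eqref{eq:throughput}. Their
sum is a quadratic polynomial, which we make homogeneous using
$\vec1^\top\vec\mu=1$. Both partitioning steps use polynomially many functions.
\end{proof}

\section{Additive Approximation for Throughput Maximization}

This section proves our main theorem. It contains the additive scheme of
\citet{GKWZ} and, like that scheme, needs no normalization of $F$.

\begin{theorem}\label{thm:additive}
Let $d$ be constant. Given an instance and a rational $\eps\in(0,1)$, we can
compute a rational signaling scheme with at most $d$ signals, together with its
exact throughput $\alg$, such that $\opt-\eps\le\alg\le\opt$. The running time
is polynomial in the encoding lengths of the instance and of $\eps$.
\end{theorem}

The proof uses only Lemma~\ref{lem:quadratic} and $F\ge0$. A \emph{piece} is a
pair $(P,Q)$, where $P$ is a cell from that lemma and $Q$ is a non-empty face of
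$\overline P$, possibly $\overline P$ itself, on which $q_P$ is concave. Every
face arises by making at most $d$ inequalities tight, and concavity can be
tested by completing squares on the affine hull of the face. Hence we can list
all pieces $(P_j,Q_j)$, $j\in[J]$, in polynomial time.

Write $q_j$ and $\vec A_j$ for the quadratic form and the matrix of $P_j$, and
let $B\ge1$ be the least integer that bounds the absolute values of all entries
of these matrices. The cone
$C_j\coloneqq\{\alpha\vec\mu\mid\alpha\ge0,\ \vec\mu\in Q_j\}$ is described by
$\vec y\ge\vec0$ and the constraints of $Q_j$ with each constant term multiplied
by $\vec1^\top\vec y$. On $\R^d_{\ge0}$, define
$G_j(\vec y)\coloneqq\vec y^\top\vec A_j\vec y/\norm{\vec y}$ and
$G_j(\vec0)\coloneqq0$. Then $G_j(\alpha\vec\mu)=\alpha q_j(\vec\mu)$ for
$\alpha\ge0$ and $\vec\mu\in\Delta$. Allowing one signal per piece leads to the
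problem
\begin{equation}\label{eq:R}\tag{$R$}
\max\Bigl\{\sum\nolimits_{j\in[J]}G_j(\vec y^j)\;\Big|\;
\vec y^j\in C_j\text{ for all }j\in[J],\quad
\sum\nolimits_{j\in[J]}\vec y^j=\vec\lambda^*\Bigr\}.
\end{equation}
The next two lemmas translate between signaling schemes and solutions of
\eqref{eq:R}.

\begin{lemma}\label{lem:relax}
For every signaling scheme, \eqref{eq:R} has a feasible solution whose value is
at least the throughput of the scheme.
\end{lemma}

\begin{proof}
Regard the scheme as a set of weighted beliefs. Give each belief the label
$(P,\overline P)$, where $P$ is its cell. The throughput is then the weighted
sum of the values $q_P(\vec\mu)$.

Suppose that the label $(P,Q)$ of a belief $\vec\mu\in Q$ is not a piece. Then
some direction $\vec v$ parallel to $Q$ has $\vec v^\top\vec A_P\vec v>0$, so
$q_P$ is convex on the line $\vec\mu+\R\vec v$. This line meets $Q$ in a
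segment, possibly a single point, whose endpoints lie in proper faces $Q'$ and
$Q''$ of $Q$. Split the weight of $\vec\mu$ between these endpoints so that
their mean is $\vec\mu$, and label them $(P,Q')$ and $(P,Q'')$. By convexity,
the weighted sum of values does not decrease. Each split lowers the dimension of
the face, so after finitely many splits all labels are pieces.

Let $\vec y^j\in C_j$ be the weighted sum of the beliefs labeled $(P_j,Q_j)$.
These vectors sum to $\vec\lambda^*$. Since $q_j$ is concave on $Q_j$, the
weighted values of the beliefs with this label sum to at most $G_j(\vec y^j)$.
\end{proof}

For the converse, note that $F$ may differ from $q_j$ on
$\overline{P_j}\setminus P_j$. As is usual for breaking ties, we move each
belief slightly into its cell.

\begin{lemma}\label{lem:round}
From a rational feasible solution of \eqref{eq:R} and a rational
$\delta\in(0,1)$, we can compute in polynomial time a rational signaling scheme
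with throughput at least $\sum_jG_j(\vec y^j)-6B\delta$.
\end{lemma}

\begin{proof}
Take rational points $\hat{\vec\mu}^j\in P_j$, put
$\eta\coloneqq\min_s\lambda^*_s/J$, and let
\[
\vec\varphi^j\coloneqq(1-\delta)\vec y^j+\delta\eta\hat{\vec\mu}^j
\quad\text{for }j\in[J],\qquad\quad
\vec\varphi^0\coloneqq\delta\Bigl(\vec\lambda^*
-\eta\sum\nolimits_{j\in[J]}\hat{\vec\mu}^j\Bigr).
\]
These vectors are non-negative and sum to $\vec\lambda^*$. Signal $0$
contributes a non-negative amount to the throughput. For $j\in[J]$, the belief
of signal $j$ is a convex combination of $\hat{\vec\mu}^j$, with positive
weight, and a point of $\overline{P_j}$. It therefore lies in $P_j$, and the
signal contributes exactly $G_j(\vec\varphi^j)$. The function $G_j$ is
continuous, and away from $\vec0$ its partial derivatives
$2(\vec A_j\vec y)_s/\norm{\vec y}-\vec y^\top\vec A_j\vec y/\norm{\vec y}^2$
have absolute value at most $3B$. So the loss is at most
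$3B\sum_{j\in[J]}\norm{\vec\varphi^j-\vec y^j}\le3B\delta(1+\eta J)\le6B\delta$.
\end{proof}

To make the objective of \eqref{eq:R} linear, we use the approximation of the
parabola $g(t)\coloneqq t(1-t)$ due to \citet{Yarotsky17}.

\begin{lemma}\label{lem:tent}
Let $t_0\in[0,1]$ and let $K\ge1$ be an integer. The maximum of
$\sum_{n\in[K]}4^{-n}t_n$ subject to $0\le t_n\le2\min\{t_{n-1},1-t_{n-1}\}$ for
$n\in[K]$ lies between $g(t_0)-4^{-K}$ and $g(t_0)$.
\end{lemma}

\begin{proof}
All $t_n$ lie in $[0,1]$. The expression $t_n+g(t_n)=t_n(2-t_n)$ is increasing
on $[0,1]$, and it equals $4g(t_{n-1})$ when $t_n$ is at its upper bound. Hence
$4g(t_{n-1})\ge t_n+g(t_n)$. Iterating gives
$g(t_0)\ge\sum_{n\in[K]}4^{-n}t_n+4^{-K}g(t_K)$, with equality if every $t_n$ is
at its upper bound. Finally, $0\le g(t_K)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Complete squares over the rationals on the affine hull of $Q_j$. This writes
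$q_j$ there as an affine function minus $\sum_{k\in[d]}\gamma_k\ell_k^2$, with
affine functions $\ell_k$ and, by concavity, $\gamma_k\ge0$. Shifting and
scaling $\ell_k$ only changes the affine part and multiplies $\gamma_k$ by a
positive number, so we may assume that $\ell_k$ maps $\Delta$ into $[0,1]$.
Since $-t^2=g(t)-t$ and affine functions on $\Delta$ are linear, we obtain in
polynomial time rational $\vec b_j\in\R^d$, $\vec a_{j,k}\in[0,1]^d$, and
$\gamma_{j,k}\ge0$ with
\begin{equation}\label{eq:parabolas}
q_j(\vec\mu)=\vec b_j^\top\vec\mu
+\sum_{k\in[d]}\gamma_{j,k}\,g\bigl(\vec a_{j,k}^\top\vec\mu\bigr)
\qquad\text{for all }\vec\mu\in Q_j.
\end{equation}
Let $K\ge1$ be the least integer with $4^{-K}\sum_k\gamma_{j,k}\le\eps/2$ for
all $j$. It is polynomially bounded, so we can solve the following linear
program in polynomial time:
\begin{alignat*}{2}
\max\quad&\sum_{j\in[J]}\Bigl(\vec b_j^\top\vec y^j
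+\sum_{k\in[d]}\gamma_{j,k}\sum_{n\in[K]}4^{-n}t_{j,k,n}\Bigr)\\
\text{s.t.}\quad&\textstyle\sum_{j\in[J]}\vec y^j=\vec\lambda^*,\\
&\vec y^j\in C_j,\qquad t_{j,k,0}=\vec a_{j,k}^\top\vec y^j
&\quad&\text{for all }j,k,\\
&0\le t_{j,k,n}\le2\min\bigl\{t_{j,k,n-1},\;
\vec1^\top\vec y^j-t_{j,k,n-1}\bigr\}
&&\text{for all }j,k\text{ and }n\in[K].
\end{alignat*}
Here each minimum stands for two linear inequalities.

Fix a feasible solution $(\vec y^j)_j$ of \eqref{eq:R} and maximize over the
variables $t$. If $\vec y^j=\vec0$, all $t_{j,k,n}$ vanish. Otherwise, dividing
them by $\norm{\vec y^j}$ gives the constraints of Lemma~\ref{lem:tent}, with
$t_0=\vec a_{j,k}^\top\vec y^j/\norm{\vec y^j}$. In both cases,
\eqref{eq:parabolas} shows that the best value of the $j$-th summand lies
between $G_j(\vec y^j)-\norm{\vec y^j}\eps/2$ and $G_j(\vec y^j)$. Since
$\sum_j\norm{\vec y^j}=1$, the lower bound and Lemma~\ref{lem:relax} show that
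the linear program has value at least $\opt-\eps/2$. By the upper bound, its
optimal solution satisfies $\sum_jG_j(\vec y^j)\ge\opt-\eps/2$.
Lemma~\ref{lem:round} with $\delta=\eps/(12B)$ now gives a scheme with
throughput at least $\opt-\eps$.

To reduce the number of signals, keep the beliefs $\vec\mu^\xi$ of this scheme
and evaluate $F$ at them by Lemma~\ref{lem:quadratic}. Then maximize
$\sum_\xi\alpha_\xi F(\vec\mu^\xi)$ over $\vec\alpha\ge\vec0$ subject to the $d$
equations $\sum_\xi\alpha_\xi\vec\mu^\xi=\vec\lambda^*$. A basic optimal
solution has at most $d$ positive weights, and its value $\alg$ lies in
$[\opt-\eps,\opt]$.
\end{proof}

\section{Multiplicative FPTAS for Throughput Maximization}

Theorem~\ref{thm:additive} permits exponentially small errors, so a crude lower
bound on $\opt$ converts it into a multiplicative guarantee.

\begin{theorem}\label{thm:multiplicative}
Let $d$ be constant. Given an instance and a rational $\eps\in(0,1)$, we can
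compute a signaling scheme with throughput $\alg\ge(1-\eps)\opt$ in time
polynomial in the encoding lengths of the instance and of $\eps$.
\end{theorem}

\begin{proof}
If $\tau_{i,s}\ge T$ for all $i$ and $s$, then $F=0$ and every scheme is
optimal. Otherwise, choose $s$ with $\min_i\tau_{i,s}<T$. Under the belief
$\vec e_s$, the fastest links have entry time $0$. By
Corollary~\ref{cor:release} they release flow at a positive total rate from then
on, so $F(\vec e_s)>0$. The throughput $V$ of full information revelation
therefore satisfies $0<V\le\opt$. By Lemma~\ref{lem:quadratic}, $V$ is a
rational number computable in polynomial time. Apply Theorem~\ref{thm:additive}
with error $\eps\min\{V,1\}$.
\end{proof}

\section{Optimality of Full Revelation for Makespan Minimization}

For the makespan, $d$ need not be constant, and no convention for selecting
equilibria is needed.

\begin{theorem}\label{thm:makespan}
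Full information revelation minimizes the expected makespan among all signaling
schemes, whichever equilibrium is played after each signal.
\end{theorem}

We compare perceived travel times $\vec c$ with true travel times $\vec\tau$. A
subscript on $N$, $\Theta$, or $L$ indicates the vector used in
\eqref{eq:level}. The following lemma says that, at almost every moment, some
arriving particle does no better than it would if everyone knew the truth.

\begin{lemma}\label{lem:compare}
Let $\vec c,\vec\tau\in\R^m$, and let $\vec f$ be an equilibrium for $\vec c$.
For almost every $\theta$,
\[
\max_{i\colon f_i(\theta)>0}\bigl(\tau_i+z_i(\theta)/\nu_i\bigr)
\ge L_{\vec\tau}(\theta),
\]
with equality if $\vec c=\vec\tau$.
\end{lemma}

\begin{proof}
Fix a time $\theta\ne\bar\theta$ at which the inflows sum to $u$ and conditions
(i)--(iii) of Lemma~\ref{lem:equilibria} hold. Put
\[
\ell\coloneqq L_{\vec c}(\theta),\qquad U\coloneqq\{i\mid f_i(\theta)>0\},
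\qquad\delta\coloneqq\max_{i\in U}(\tau_i-c_i).
\]
Every $i\in U$ has $c_i+z_i(\theta)/\nu_i=\ell$, so the maximum in the statement
equals $\ell+\delta$. This settles the case $\vec c=\vec\tau$. In general, we
claim that
\begin{equation}\label{eq:integrands}
h\bigl(N_{\vec\tau}(y+\delta)\bigr)\ge h\bigl(N_{\vec c}(y)\bigr)
\qquad\text{for all }y\le\ell.
\end{equation}
If $U$ contains all links with $c_i\le y$, then all these links have
$\tau_i\le y+\delta$, and the claim follows since $h$ is non-decreasing. By
Lemma~\ref{lem:equilibria}, the only other possibility is that
$\theta>\bar\theta$ and $y=\ell$. Then no inflow exceeds its link's capacity, so
the links in $U$ have total capacity at least $u$. They all satisfy
$\tau_i\le\ell+\delta$, so the left-hand side of \eqref{eq:integrands} is
infinite.

Both sides of \eqref{eq:integrands} are right-continuous step functions, so the
inequality persists slightly beyond $\ell$. For all $x>\ell$ close enough to
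$\ell$, integration gives
\[
\Theta_{\vec\tau}(x+\delta)\ge\Theta_{\vec c}(x)>\theta,
\]
where the strict inequality holds because $x>L_{\vec c}(\theta)$. Thus
$L_{\vec\tau}(\theta)<x+\delta$. Letting $x$ decrease to $\ell$ yields
$L_{\vec\tau}(\theta)\le\ell+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:makespan}]
Fix a scenario $s$ and let $\vec\tau=(\tau_{i,s})_{i\in[m]}$. After any signal,
the particles play an equilibrium $\vec f$ for some vector $\vec c$. Since
$L_{\vec\tau}$ is continuous and non-decreasing, Lemma~\ref{lem:compare} gives
$M_{\vec\tau}(\vec f)\ge T+L_{\vec\tau}(T)$, with equality if $\vec c=\vec\tau$.
Full information revelation always induces $\vec c=\vec\tau$. It is therefore
optimal in each scenario, and hence in expectation.
\end{proof}

\appendix

\section{An Example with Non-Unique Throughput}\label{app:example}

Let $m=d=2$ and $u=\nu_1=\nu_2=T=1$, so that no queue ever forms. Link $1$ has
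travel time $0$ in the first scenario and $2$ in the second. Link $2$ has travel
time $1$ in both. For $\mu_1>1/2$, all flow uses link $1$ and the expected
throughput is $\mu_1$. For $\mu_1<1/2$, all flow uses link $2$ and the expected
throughput is $0$. For $\mu_1=1/2$, every flow is an equilibrium, and the
expected throughput takes all values in $[0,1/2]$. So the definition of $F$
requires a convention, and $F$ is discontinuous here whichever one is chosen.

\end{document}
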